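\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Composition preferences with many sectors]{When do composition preferences amplify occupational segregation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Roy model of Chen, Dong, Henry and Sidorov, two groups choose between two sectors, and composition preferences produce a stable equilibrium that is more segregated than sorting on earnings alone. We determine how far this extends to any number of groups and sectors, in markets where no group is driven out of a sector. A stable equilibrium that weakly raises a suitable segregation index exists for all income distributions if and only if there are two sectors or preferences satisfy one symmetry identity. With three or more groups, the identity forces logarithmic preferences. Whenever it fails, there is a three-sector market whose only equilibrium is strictly less segregated than sorting on earnings, and another whose only equilibrium is unstable. With two groups and any number of sectors, we prove amplification of the whole segregation curve for Gumbel incomes, and for arbitrary incomes below a sharp threshold on the strength of preferences.
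\end{abstract}

\maketitle

\section*{Introduction}

Workers care about who else works in their occupation (see Pan [2015] and Schuh [2024]). Since Schelling [1971], a taste for one's own group has been expected to add to whatever segregation arises for other reasons. In the labor market, the natural benchmark is sorting on earnings, as in Roy [1951].

Chen, Dong, Henry and Sidorov [2025], hereafter CDHS, confirm this expectation for two groups and two sectors. Their proposition~1 shows that some equilibrium is more segregated than the earnings-only benchmark. If certain functions change sign finitely often, it can be chosen stable against deviations by one group at a time. If preferences are weak enough, it is the only equilibrium away from the boundary. Segregation, however, is measured across many occupations, and often for more than two groups.

We give a necessary and sufficient condition for amplification to survive in that setting. With two sectors, it survives for any number of groups and any preferences. With three or more sectors, it survives for all income distributions exactly when preferences are \emph{aligned}, which is an identity between the marginal utilities of the groups. Logarithmic preferences are aligned. Linear preferences and the hyperbolic specification of CDHS are not. For every non-aligned profile we build a market in which a taste for one's own group strictly \emph{reduces} segregation in the unique equilibrium, and a market with no stable equilibrium.

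For two groups we go further. We obtain stability against joint deviations in the CDHS model without their sign change condition. We extend amplification of the whole segregation curve to any number of sectors when incomes are Gumbel. We also replace ``weak enough'' by two sharp thresholds that do not depend on the number of sectors.

Uniqueness in discrete choice with social interactions is studied by Brock and Durlauf [2001] and Bayer and Timmins [2005]. For binary choices with linear interactions among several types, Volpe [2026] gives a sufficient condition for generic existence of a stable equilibrium, and shows that negative interactions can rule one out. In our examples, instability occurs although every group likes its own company. Alignment is a weighted form of the symmetry that defines potential games in Sandholm [2001], so its link with stability is to be expected. Grauwin, Goffette-Nagot and Jensen [2009] relate potentials to segregation indices in Schelling's model. Alimi et al.\ [2026] find an ordinal entropy potential for finite games whose payoffs are monotone in the own-type share alone. Once shares are traded against income, the cardinal shape of preferences matters, and our main contribution is that the symmetry is then necessary. Our two-sector potential adapts an idea of Dubey, Haimanko and Zapechelnyuk [2006]. The Gumbel argument is in the spirit of Novshek [1985], and the proof of proposition~\ref{prop:threshold}(1) adapts the truncation argument of Crandall and Tartar [1980].

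\section{Roy model with many groups and many sectors}

\subsection{Description of the model}

There are $K\ge2$ groups, indexed by $t$, and $J\ge2$ sectors, indexed by $j$. Group $t$ has mass $\mu_t>0$. Its members draw potential incomes $(Y_{1t},\dots,Y_{Jt})$. The value $-\infty$ means that the individual is not qualified for the sector. Everyone is qualified for some sector, and those qualified for only one are called \emph{captive}.

A \emph{composition} $x$ lists the masses $x_{jt}$ of each group in each sector. Sector $j$ has size $n_j=\sum_tx_{jt}$ and share vector $s_j=(x_{jt}/n_j)_t$. We write $\Sigma$ for the open simplex of share vectors. A member of group $t$ chooses $j$ to maximize $Y_{jt}+v_{jt}$, where $v_{jt}=-h_t(s_{jt})$. For $v\in\mathbb R^J$, let
\[
P_{jt}(v)=\Pr[\,Y_{jt}+v_j>Y_{kt}+v_k\text{ for all }k\ne j\,].
\]

\begin{assumption}\label{ass:reg}
Each $h_t$ is continuously differentiable on $(0,1)$, with $h_t'<0$. Each $P_{jt}$ is continuously differentiable, and $\sum_jP_{jt}=1$.
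\end{assumption}

If individuals expect shares $s\in\Sigma^J$, their choices produce the composition $N(s)$, where $N_{jt}(s)=\mu_tP_{jt}(v_{1t},\dots,v_{Jt})$. Let $T(s)$ be the shares of $N(s)$. The next assumption says that no group is driven out of a sector.

\begin{assumption}\label{ass:int}
There is a nonempty compact convex set $I\subset\Sigma$ such that, for every $s\in I^J$, the composition $N(s)$ has no empty sector and $T(s)$ is in the interior of $I^J$.
\end{assumption}

This holds if the $h_t$ are bounded and incomes have full support, or if every sector has captive members of every group. It also holds in the parametric model of CDHS with tail parameter $\beta>1$, since expected shares of at least $\eta$ then produce shares of order at least $\eta^{1/\beta}$.

We hold preferences $(h_t)$ fixed. A \emph{market} is a choice of masses and income distributions that satisfies both assumptions. Its \emph{earnings-only composition} is $x^e_{jt}=\mu_tP_{jt}(0)$. Taking $s_1=\dots=s_J$ in assumption~\ref{ass:int} shows that the shares $s^e$ of $x^e$ are in the interior of $I^J$.

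\subsection{Equilibrium and stability}

Let $B(x)=N(s(x))$ be the best response to $x$. Compositions adjust according to $\dot x=B(x)-x$.

\begin{definition}
An \emph{equilibrium} is a composition $x^*$ with positive entries such that $B(x^*)=x^*$. It is \emph{stable} if all eigenvalues of $DB(x^*)$ have real part at most $1$, and \emph{strictly stable} if all have real part less than $1$.
\end{definition}

A strictly stable equilibrium is locally asymptotically stable against joint deviations by all groups. An equilibrium that is not stable is unstable in the sense of Lyapunov. The gap between the two notions is a knife edge: for almost every shift of incomes by group and sector, the stable equilibria we construct are strictly stable (fact~\ref{fact:generic} in the appendix).

\subsection{Comparing segregation}

We write $x\succeq x'$, and say that $x$ is at least as segregated as $x'$, if $x'$ is obtained by splitting and merging the sectors of $x$ without regard to group. Formally, $x'_{kt}=\sum_j\pi_{jk}x_{jt}$ for a stochastic matrix $\pi$. By the theorem of Blackwell [1953], for given group masses this holds if and only if $S_\varphi(x)\ge S_\varphi(x')$ for every convex $\varphi$, where
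\[
S_\varphi(x)=\sum_jn_j\,\varphi(s_j).
\]
With two groups $w$ and $m$, it suffices to use hinge functions, so the condition becomes
\begin{equation}\label{eq:hinge}
\sum_j(x_{jw}-e^cx_{jm})_+\ \ge\ \sum_j(x'_{jw}-e^cx'_{jm})_+\quad\text{for all }c\in\mathbb R.
\end{equation}
In that case $\succeq$ is dominance of segregation curves (see Lasso de la Vega and Volij [2013]).

\begin{definition}
An equilibrium $x^*$ is \emph{amplified} if $x^*\succeq x^e$. It is \emph{attenuated} if $x^e\succeq x^*$ and it is not amplified.
\end{definition}

The order is partial, so an equilibrium may be neither. The existence of an equilibrium that is not attenuated is therefore a minimal form of the amplification effect.

\section{Amplification and attenuation of occupational segregation}

\subsection{Characterization}

Let $\lambda_t(u)=-uh_t'(u)>0$ be the value to group $t$ of a proportional increase in its share $u$.

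\begin{definition}[Aligned preferences]
Preferences are \emph{aligned} if there are weights $\omega_t>0$ such that, for every $s\in\Sigma$, the number $\omega_t\lambda_t(s_t)$ is the same for all groups $t$.
\end{definition}

With two groups, alignment means that $\lambda_w(u)/\lambda_m(1-u)$ is constant. It holds for $h_t(u)=-c_t\log u$, for $c_t(1-u)^2$ and for $c_t\sqrt{(1-u)/u}$. It fails for $-c_tu$ and for the CDHS specification $c_t/u$. With three or more groups, any two shares can be varied independently, so each $\lambda_t$ must be constant. Alignment then means that $h_t(u)=-c_t\log u$, up to additive constants.

\begin{proposition}[Characterization]\label{prop:main}
Fix $J\ge2$, $K\ge2$ and preferences $(h_t)$. The following are equivalent.
\begin{enumerate}
\item Either $J=2$ or preferences are aligned.
\item Every market has a stable equilibrium that is not attenuated.
\item Every market has a stable equilibrium.
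\item Every market has an equilibrium that is not attenuated.
\end{enumerate}
\end{proposition}

Clearly (2) implies (3) and (4). Proposition~\ref{prop:pos} below shows that (1) implies (2). Proposition~\ref{prop:neg} shows that each of (3) and (4) implies (1).

\subsection{Amplification with two sectors or aligned preferences}

When $J=2$, let $r_t=x_{1t}/\mu_t$ be the fraction of group $t$ in sector~1, and let $\bar r$ be that fraction for the whole population. The index $Q(x)=\sum_t\mu_t(r_t-\bar r)^2$ measures the dispersion of these fractions.

\begin{proposition}[Amplification]\label{prop:pos}
\hfill
\begin{enumerate}
\item If $J=2$, every market has a stable equilibrium with $Q(x^*)\ge Q(x^e)$.
\item If preferences are aligned, then $\varphi(s)=-\sum_t\omega_ts_th_t(s_t)$ is strictly convex on $\Sigma$, and every market has a stable equilibrium with
\[
S_\varphi(x^*)-S_\varphi(x^e)\ \ge\ \sum_t\omega_t\ell_t,
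\]
where $\ell_t\ge0$ is the total income that group $t$ forgoes in $x^*$ relative to $x^e$.
\end{enumerate}
In both cases, the equilibrium is not attenuated.
\end{proposition}

With logarithmic preferences and $\omega_t=1/c_t$, we get $\varphi(s)=\sum_ts_t\log s_t$. Up to normalization, $S_\varphi$ is then the mutual information index (see Frankel and Volij [2011]), and forgone income is a lower bound on its increase.

\subsection{Attenuation and instability with three sectors}

\begin{proposition}[Failure of amplification]\label{prop:neg}
Let $J\ge3$.
\begin{enumerate}
\item If preferences are not aligned, some market has a unique equilibrium, which is strictly stable and attenuated. It satisfies $S_\varphi(x^*)<S_\varphi(x^e)$ for every strictly convex $\varphi$.
\item If preferences are not aligned, some market has a unique equilibrium, which is not stable.
\item For any preferences, some market has a unique equilibrium, which is strictly stable and not amplified.
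\end{enumerate}
\end{proposition}

These markets have captive members of every group in every sector, so they have no corner equilibria either. If the $h_t$ are bounded, the value $-\infty$ can be replaced by an income low enough never to be chosen. Part~(3) shows that the single index in proposition~\ref{prop:pos}(2) cannot be replaced by the order $\succeq$.

To see the mechanism in part~(1), suppose earnings make sector~1 slightly more female than sector~2. Without other sectors, this gap could sustain itself. Now let women move between one of the two sectors and a third sector, and men between the other and the third. Without alignment, the two groups weigh changes in the third sector differently, and these indirect flows can overturn the gap. Women then move from sector~1 to sector~2, and the indirect flows stop. What remains is a smaller gap of the opposite sign.

\section{Amplification of the segregation curve with two groups}

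In this section there are two groups, $w$ and $m$. By proposition~\ref{prop:neg}(3), an amplified equilibrium requires a restriction on the number of sectors, on incomes, or on the strength of preferences relative to incomes. We treat all three.

\subsection{Preferences of arbitrary strength}

Call an equilibrium \emph{rank preserving} if the sectors can be labeled so that both $s^e_{jw}$ and $s^*_{jw}$ are nonincreasing in $j$. Incomes are \emph{Gumbel} if, within each group, they are independent across sectors and Gumbel distributed with a common scale. This is the distribution of log incomes in Fr\'echet models such as Hsieh, Hurst, Jones and Klenow [2019].

\begin{proposition}\label{prop:two}
A stable, rank preserving and amplified equilibrium exists in each of the following cases.
\begin{enumerate}
\item $J=2$ and $r^e_w\ne r^e_m$. If the $h_t$ are continuously differentiable on $[0,1]$, assumption~\ref{ass:int} can be dropped here, and the equilibrium may then be at a corner.
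\item $J$ is arbitrary and incomes are Gumbel.
\end{enumerate}
\end{proposition}

In part~(1), suppose the equilibrium is interior and both groups have a positive density of indifferent members. In the coordinates $(-r_w,r_m)$, the matrix $DB$ then has positive entries and spectral radius at most $1$, so its diagonal entries are less than $1$. This gives stability in the sense of CDHS as well, with no condition on sign changes.

\subsection{Sharp thresholds}

Let $z_j=\log(x_{jw}/x_{jm})$, and let $Z$ be the interval of log ratios that corresponds to $I$. Write $v_{jw}=u_w(z_j)$ and $v_{jm}=-u_m(z_j)$, so that both $u_t$ are increasing. The strength of composition preferences relative to income dispersion is
\[
\alpha=\sum_{t\in\{w,m\}}\Big(\max_Z u_t'\Big)\Big(\max_{j,\ z\in Z^J}\frac{\partial\log P_{jt}}{\partial v_j}\Big).
\]

\begin{proposition}\label{prop:threshold}
For any $J$ and any market, the following hold.
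\begin{enumerate}
\item If $\alpha\le1$, every equilibrium with shares in $I$ is amplified.
\item If $\alpha<1/2$, there is exactly one such equilibrium, and it is strictly stable.
\end{enumerate}
Neither constant can be increased, even when $J=2$.
\end{proposition}

Scaling both $h_t$ toward zero, with $I$ fixed, sends $\alpha$ to zero. This recovers the uniqueness statement of CDHS.

\section{Discussion}

With many occupations, the sign of the effect of composition preferences on segregation depends on functional forms. Logarithmic preferences guarantee an equilibrium with weakly higher segregation before any data are used, and so do Gumbel incomes with two groups. Linear or hyperbolic preferences with flexible incomes do not.

The analysis has limits. Except in proposition~\ref{prop:two}(1), it relies on assumption~\ref{ass:int}, so it does not cover the corner equilibria that CDHS obtain from unbounded aversion to minority status and thin tails. The markets in proposition~\ref{prop:neg} use small, carefully placed masses of mobile workers. They show what cannot be proved in general, but they do not show that attenuation is large or frequent. We do not know whether proposition~\ref{prop:two}(2) extends to Gaussian incomes.

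\appendix

\section{Proofs of results in the main text}

\subsection{Preliminaries}

Since $B=N\circ s$ and $T=s\circ N$, equilibria correspond to fixed points of $T$. At such points, $DB$ and $DT$ have the same nonzero eigenvalues.

\begin{fact}\label{fact:pot}
Let $R$ be a nonempty compact convex set, and let $\Phi$ be a $C^1$ map from $R$ into its interior. Let $H$ be a $C^1$ function with $DH(x)\eta=\langle\Phi(x)-x,\eta\rangle_x$ for a continuous family of inner products. Then every maximizer $x^*$ of $H$ on $R$ is a fixed point of $\Phi$, and the eigenvalues of $D\Phi(x^*)$ are real and at most $1$.
\end{fact}

\begin{proof}
The direction $\eta=\Phi(x^*)-x^*$ is feasible, so $\langle\eta,\eta\rangle_{x^*}\le0$. Hence $x^*$ is a fixed point, and is interior. Because $\Phi(x)-x$ vanishes at $x^*$, the map $DH$ is differentiable there, with derivative $(\eta',\eta)\mapsto\langle(D\Phi-\mathrm{Id})\eta',\eta\rangle_{x^*}$. As a second derivative at an interior maximum, this form is symmetric and negative semidefinite.
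\end{proof}

\begin{fact}\label{fact:generic}
For almost every $\theta\in\mathbb R^{JK}$, when incomes are $Y_{jt}+\theta_{jt}$, there is no equilibrium at which $1$ is an eigenvalue of $DB$.
\end{fact}

\begin{proof}
Let $X(v)=(\mu_tP_{jt}(v_t))_{j,t}$, and let $U(x)=(-h_t(s_{jt}(x)))_{j,t}$. Equilibria of the shifted market are the points $X(v)$ with positive entries such that $v-U(X(v))=\theta$. By Sard's theorem, almost every $\theta$ is a regular value of the left side. For such $\theta$, the matrix $\mathrm{Id}-DU\,DX$ is invertible at every solution, and hence so is $\mathrm{Id}-DX\,DU=\mathrm{Id}-DB$.
\end{proof}

The equilibria constructed for propositions~\ref{prop:pos} and~\ref{prop:two} have real eigenvalues. They are therefore strictly stable whenever $1$ is not an eigenvalue.

\subsection{Proof of proposition~\ref{prop:pos}}

\subsubsection{Two sectors}

Normalize $\sum_t\mu_t=1$, and use the coordinates $r=(r_t)$. Let $F_t(g)=P_{1t}(g,0)$. The best response is $B_t(r)=F_t(\gamma_t(r_t,\bar r))$, where
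\[
\gamma_t(q,\rho)=h_t\Big(\frac{\mu_t(1-q)}{1-\rho}\Big)-h_t\Big(\frac{\mu_tq}{\rho}\Big),\qquad \mu_tq<\rho<1-\mu_t(1-q).
\]
We have $\partial_\rho\gamma_t<0$ and $\gamma_t(q,q)=0$. Modify $h_t$ near $1$, beyond the shares that occur in $I$, so that $h_t'<0$ still holds and $h_t(1^-)=-\infty$. Then $\gamma_t(q,\cdot)$ maps its domain onto $\mathbb R$.

Suppose first that $F_t'>0$ everywhere. For $q$ in the range of $F_t$, let $L_t(q)$ be the unique $\rho$ such that $F_t(\gamma_t(q,\rho))=q$. It is continuous in $q$. Define
\[
H(r)=\sum_t\mu_t\int_{r^e_t}^{r_t}L_t(q)\,dq-\frac{\bar r^2}{2}.
\]
Then $\partial_tH=\mu_t(L_t(r_t)-\bar r)$. Also $B_t(r)-r_t=\kappa_t(r)(L_t(r_t)-\bar r)$, where $\kappa_t(r)>0$ is the average of $-\partial_\rho F_t(\gamma_t(r_t,\rho))$ over $\rho$ between $\bar r$ and $L_t(r_t)$. So $DH$ has the form required in fact~\ref{fact:pot}, for the diagonal inner product with weights $\mu_t/\kappa_t(r)$.

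Let $\Gamma$ exceed every $|v_{1t}-v_{2t}|$ generated by shares in $I$. Let $R$ be the set of $r$ with shares in $I$ and $F_t(-\Gamma)\le r_t\le F_t(\Gamma)$ for all $t$. This set is compact and convex, it contains $r^e$, and $B$ maps it into its interior. By fact~\ref{fact:pot}, a maximizer $r^*$ of $H$ on $R$ is a stable equilibrium.

If $q>r^e_t=F_t(0)$, then $\gamma_t(q,L_t(q))>0=\gamma_t(q,q)$, so $L_t(q)<q$. Likewise $L_t(q)>q$ if $q<r_t^e$. Each integral in $H$ is thus at most $(r_t^2-(r_t^e)^2)/2$, and
\[
0\le H(r^*)-H(r^e)\le\tfrac12\big(Q(x^*)-Q(x^e)\big).
\]

For general $F_t$, mix in a logistic distribution function with weight $1/n$. The mixtures have positive derivatives, converge in $C^1$, and satisfy assumption~\ref{ass:int} with the same $I$ for large $n$. Any limit point of the resulting equilibria is an equilibrium that inherits both the eigenvalue bound and $Q(x^*)\ge Q(x^e)$.

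Finally, suppose $x^e\succeq x^*$, with matrix $\pi$. Then $r_t^*=\pi_{21}+(\pi_{11}-\pi_{21})r_t^e$, so $Q(x^*)=(\pi_{11}-\pi_{21})^2Q(x^e)$. Hence either $\pi$ is a permutation, or $Q(x^e)=0$ and both sectors of $x^e$ have the same shares. In either case $x^*\succeq x^e$, so $x^*$ is not attenuated.

\subsubsection{Aligned preferences}

Let $\lambda(s)$ be the common value of $\omega_t\lambda_t(s_t)$. For $\eta$ tangent to $\Sigma$,
\[
D\varphi(s)\eta=\sum_t\big(\lambda(s)-\omega_th_t(s_t)\big)\eta_t=-\sum_t\omega_th_t(s_t)\eta_t.
\]
This derivative is strictly monotone, so $\varphi$ is strictly convex.

Let $G_t(v)=\mathbb E[\max_j(Y_{jt}+v_j)-\max_jY_{jt}]$. It is finite, and $\partial_jG_t=P_{jt}$ by dominated convergence. On $I^J$, define $H(s)=\sum_t\omega_t\mu_tG_t(v_{1t},\dots,v_{Jt})$. Then $\partial H/\partial s_{jt}=\lambda(s_j)N_{jt}(s)/s_{jt}$. Let $N_j=\sum_tN_{jt}$. If $\sum_t\eta_{jt}=0$ for every $j$, then
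\[
DH(s)\eta=\sum_j\lambda(s_j)N_j(s)\sum_t\frac{(T_{jt}(s)-s_{jt})\,\eta_{jt}}{s_{jt}}.
\]
By fact~\ref{fact:pot}, a maximizer $s^*$ of $H$ gives a stable equilibrium $x^*=N(s^*)$.

Note that $S_\varphi(x)=\sum_{j,t}\omega_tx_{jt}v_{jt}$, with $v$ evaluated at the shares of $x$. Evaluating $G_t$ at the equilibrium choices gives $H(s^*)=S_\varphi(x^*)-\sum_t\omega_t\ell_t$. Evaluating it at the income maximizing choices gives $H(s^e)\ge S_\varphi(x^e)$. The stated inequality follows from $H(s^*)\ge H(s^e)$. If $x^*\ne x^e$, some $\ell_t$ is positive. Then $S_\varphi(x^*)>S_\varphi(x^e)$, which rules out $x^e\succeq x^*$. \qed

\subsection{Proof of proposition~\ref{prop:neg}}

\subsubsection{Markets with few mobile workers}

Fix a composition $x^0$ with positive entries and a vector $d_0\in\mathbb R^{JK}$. A \emph{channel} $i$ consists of a group, an origin sector and a destination sector. Its flow vector $d_i$ moves one unit of that group from origin to destination. Its gap $\gamma_i(x)$ is that group's $v$ at the destination minus its $v$ at the origin. We may rescale each $d_i$ and each $\gamma_i$ by a positive constant. Given three channels, define for $y\in\mathbb R^3$
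\[
X^\delta(y)=x^0+\delta\Big(d_0+\sum_ly_ld_l\Big),\qquad \xi_i(y)=D\gamma_i(x^0)\Big(d_0+\sum_ly_ld_l\Big),
\]
and let $W=D\xi$, so that $W_{il}=D\gamma_i(x^0)d_l$.

\begin{lemma}\label{lem:real}
Suppose $\gamma_i(x^0)\ge0$ for each $i$. Let $\sigma_i$ be continuous, bounded, nondecreasing and piecewise linear. Suppose it vanishes near $-\infty$, and vanishes on $(-\infty,0]$ if $\gamma_i(x^0)=0$. Suppose the system $y_i=\sigma_i(\xi_i(y))$ has a unique solution $y^0$, that $\sigma_i$ is affine near $\xi_i(y^0)$ with slope $k_i$, and that $\mathrm{Id}-\diag(k)W$ is invertible.

Then for small $\delta>0$ there is a market with $x^e=X^\delta(0)$ and a unique equilibrium $X^\delta(y^\delta)$. The nonzero eigenvalues of $DB$ there are those of a matrix that tends to $\diag(k)W$ as $\delta\to0$. If $k=0$, then $y^\delta=y^0$ and $DB=0$.
\end{lemma}

\begin{proof}
Round the corners of $\sigma_i$, within distance $\delta$ of each corner, to get nondecreasing $C^1$ functions $\sigma_i^\delta$ with the same vanishing properties. For small $\delta$, the function $g\mapsto\delta\sigma_i^\delta((g-\gamma_i(x^0))/\delta)$ vanishes for $g\le0$. It is therefore a multiple of the distribution function of a positive random variable.

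For each channel, create a pool of workers who are qualified only for its origin and destination. Choose the mass of the pool and the distribution of its income loss from moving so that this function gives the flow, in units of $d_i$, when the gap is $g$. Make all other workers captive, with masses such that $x^e=X^\delta(0)$. Every best response is within $O(\delta)$ of $x^0$, so both assumptions hold.

We have $B=X^\delta\circ\Psi^\delta$, where $\Psi_i^\delta(x)=\sigma_i^\delta((\gamma_i(x)-\gamma_i(x^0))/\delta)$. Equilibria therefore correspond one to one to fixed points of $\Psi^\delta\circ X^\delta$, with the same nonzero eigenvalues. These maps are uniformly bounded and converge to $\sigma\circ\xi$ uniformly on compact sets, so their fixed points can accumulate only at $y^0$. On a small fixed ball around $y^0$, the convergence is in $C^1$ and $\mathrm{Id}-\sigma\circ\xi$ is affine and invertible. Hence there is exactly one fixed point for small $\delta$. If $k=0$, the map is constant on that ball.
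\end{proof}

Write $[z]_p^q=\min\{q,\max\{p,z\}\}$. For $C\ge0$ and $\varepsilon>0$, we will use the equivalence
\begin{equation}\label{eq:clip}
y=\Big[\frac{Cy+\rho}{C+\varepsilon}\Big]_0^{q}\quad\Longleftrightarrow\quad y=\Big[\frac{\rho}{\varepsilon}\Big]_0^{q}.
\end{equation}
It holds because, on both sides, the expression in brackets minus $y$ has the sign of $\rho-\varepsilon y$.

\subsubsection{Consequence of non-alignment}

If preferences are not aligned, there are groups $w$ and $m$ such that $\Lambda(s)=\lambda_w(s_w)/\lambda_m(s_m)$ is not constant on $\Sigma$. We can then find $s^L,s^H\in\Sigma$ with
\[
s^H_w>s^L_w,\qquad s^H_m<s^L_m,\qquad\Lambda(s^H)\ne\Lambda(s^L).
\]
Indeed, any two nearby points satisfy the first two inequalities as $s^L$ with a common $s^H$. If no such pair existed, $\Lambda$ would be locally constant, hence constant.

Let all sectors of $x^0$ have size $1$. Give sector~3 the shares $s^H$ and the others the shares $s^L$. Channel~1 moves group $w$ from sector~1 to sector~2. For the other channels there are two options.
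\begin{enumerate}
\item[(A)] Channel~2 moves $w$ from 1 to 3, and channel~3 moves $m$ from 3 to 2.
\item[(B)] Channel~2 moves $m$ from 3 to 1, and channel~3 moves $w$ from 2 to 3.
\end{enumerate}
In both, $\gamma_1(x^0)=0$ and $\gamma_2(x^0),\gamma_3(x^0)>0$. We have
\[
\frac{\partial v_{jt}}{\partial x_{jt'}}=\frac{\lambda_t(s_{jt})}{n_j}\Big(\frac{1\{t=t'\}}{s_{jt}}-1\Big).
\]
Put $\lambda_t^L=\lambda_t(s_t^L)$, $\lambda_t^H=\lambda_t(s_t^H)$ and $p=\lambda_w^L(1/s_w^L-1)$. With $*$ denoting a positive entry, the two options give
\[
W=\begin{pmatrix}2p&p&-\lambda_w^L\\ p&*&\lambda_w^H\\-\lambda_m^L&\lambda_m^H&*\end{pmatrix}
\quad\text{and}\quad
W=\begin{pmatrix}2p&\lambda_w^L&-p\\ \lambda_m^L&*&\lambda_m^H\\-p&\lambda_w^H&*\end{pmatrix}.
\]
The ratio $W_{12}W_{23}W_{31}/(W_{21}W_{32}W_{13})$ equals $\Lambda(s^H)/\Lambda(s^L)$ under (A), and its reciprocal under (B). Choose the option for which it exceeds $1$. The ratio is unchanged when rows and columns are rescaled, so we may normalize to
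\[
W=\begin{pmatrix}2&1&-1\\1&W_{22}&a\\-1&b&W_{33}\end{pmatrix},\qquad a>b>0,\quad W_{22},W_{33}>0.
\]
Take $d_0=-(g/2)d_1$, so that $\xi_1=2y_1+y_2-y_3-g$. Both constructions below rest on the inequality $a+b>2\sqrt{ab}$.

\subsubsection{Attenuation}

Let $g=3$ and $\sigma_1(\xi)=[8\xi]_0^2$. Choose $\varepsilon\in(\sqrt{ab},a)$ so close to $\sqrt{ab}$ that $a+b-2\varepsilon\ge2(\varepsilon^2-ab)$. For $i=2,3$, let $\sigma_i(\xi)=[(\xi-c_i)/(W_{ii}+\varepsilon)]_0^q$. Write $\tau=2-y_1\in[0,2]$. By (\ref{eq:clip}), for any $\eta\ge0$ we can choose $c_2$ and $c_3$ so that the equations for $y_2$ and $y_3$ become
\[
y_2=\Big[\frac{ay_3-\tau-\eta}{\varepsilon}\Big]_0^q,\qquad y_3=\Big[\frac{by_2+\tau-\eta}{\varepsilon}\Big]_0^q.
\]
Substituting one into the other gives a contraction with modulus $ab/\varepsilon^2<1$. So this pair has a unique solution, which is continuous in $(\tau,\eta)$. For $\eta=0$ and $q$ large, the solution is
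\[
y_2=\frac{a-\varepsilon}{\varepsilon^2-ab}\,\tau,\qquad y_3=\frac{\varepsilon-b}{\varepsilon^2-ab}\,\tau.
\]
It satisfies $y_2-y_3\ge2\tau$, so $\xi_1=1-2\tau+y_2-y_3\ge1$.

Fix $\eta>0$ so small that $\xi_1\ge1/2$ for all $\tau\in[0,2]$. Every solution of the full system then has $y_1=2$, hence $\tau=0$, hence $y_2=y_3=0$. The point $y^0=(2,0,0)$ is a solution, and all three $\sigma_i$ are locally constant there. Lemma~\ref{lem:real} gives a market with
\[
x^e=x^0-\tfrac32\delta d_1,\qquad x^*=x^0+\tfrac12\delta d_1,
\]
in which $x^*$ is the unique equilibrium and is strictly stable. Sectors 1 and 2 are identical in $x^0$, so
\[
x_1^*=\tfrac13x_1^e+\tfrac23x_2^e,\qquad x_2^*=\tfrac23x_1^e+\tfrac13x_2^e.
\]
The other sectors are unchanged. Thus $x^e\succeq x^*$. Since $s_1^e\ne s_2^e$, Jensen's inequality is strict for strictly convex $\varphi$. This proves (1).

\subsubsection{Instability}

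Take $\varepsilon>\sqrt{ab}$, and set $\varepsilon_1=\varepsilon/(ab)$, $\varepsilon_2=\varepsilon_3=\varepsilon$ and $k_i=1/(W_{ii}+\varepsilon_i)$. Let $g=-\varepsilon_1$, $y^0=(1,1,1)$ and
\[
\sigma_i(\xi)=\big[1+k_i(\xi-\xi_i(y^0))\big]_0^2.
\]
Then $y^0$ is a solution, and $\sigma_1(\xi)=[k_1\xi]_0^2$ vanishes for $\xi\le0$. We have
\[
\mathrm{Id}-\diag(k)W=\diag(k)M,\qquad M=\begin{pmatrix}\varepsilon_1&-1&1\\-1&\varepsilon&-a\\1&-b&\varepsilon\end{pmatrix}.
\]
The principal minors of $M$ of order two are $\varepsilon^2/(ab)-1$, twice, and $\varepsilon^2-ab$. They are positive and tend to $0$ as $\varepsilon\downarrow\sqrt{ab}$. Meanwhile,
\[
\det M=\varepsilon_1(\varepsilon^2-ab)+a+b-2\varepsilon\ \longrightarrow\ (\sqrt a-\sqrt b)^2>0.
\]
So for $\varepsilon$ close to $\sqrt{ab}$, all principal minors of $M$ are positive. For such a matrix, the inequalities $\eta_i(M\eta)_i\le0$ for all $i$ force $\eta=0$ (Gale and Nikaido [1965]). If $y^0+\eta$ is a solution, then $\eta_i=[k_i(W\eta)_i]_{-1}^1$, which implies these inequalities. Hence $y^0$ is the only solution.

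Let $\nu_1,\nu_2,\nu_3$ be the eigenvalues of $\diag(k)M$, and let $E_l$ be the sum of its principal minors of order $l$. As $\varepsilon\downarrow\sqrt{ab}$, $E_1$ stays bounded, $E_2$ tends to $0$, and $E_3$ has a positive limit. Therefore, for $\varepsilon$ close to $\sqrt{ab}$,
\[
(\nu_1+\nu_2)(\nu_1+\nu_3)(\nu_2+\nu_3)=E_1E_2-E_3<0.
\]
The left side would be nonnegative if all $\nu_i$ had nonnegative real part, because non-real eigenvalues are conjugate. So $\diag(k)W$ has an eigenvalue with real part greater than $1$. Lemma~\ref{lem:real} now proves (2).

\subsubsection{Failure of dominance for all preferences}

Give all sectors of $x^0$ the same shares. Sector~1 has size $1/40$ and the others have size $1$. Only one group, $w$, moves. The three channels go from 3 to 2, from 1 to 2, and from 1 to 3. Let $\delta n_j\chi_j$ be the mass of $w$ added to sector $j$ relative to $x^0$. Choose $d_0$ so that
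\[
\chi_1=2-40(y_2+y_3),\qquad\chi_2=1+y_1+y_2,\qquad\chi_3=-1-y_1+y_3,
\]
and $\chi_j=0$ for $j>3$. After rescaling the gaps, $\xi=(\chi_2-\chi_3,\ \chi_2-\chi_1,\ \chi_3-\chi_1)$. Let
\[
\sigma_1(\xi)=\big[\tfrac8{17}(\xi-\tfrac74)\big]_0^5,\qquad\sigma_2(\xi)=[\xi]_0^{1/4},\qquad\sigma_3(\xi)=[\xi]_0^1.
\]
By (\ref{eq:clip}), every solution has $y_1=(2+8y_2-8y_3)_+\le4$.

If $y_3=0$, then $\chi_2\ge3$ and $\chi_1\le2$. If $y_3>0$, then $\chi_3>\chi_1$ and $\chi_2-\chi_3\ge1$. In both cases $\xi_2\ge1$, so $y_2=1/4$. It follows that $\chi_1\le-8$ and $\chi_3\ge-5$, so $y_3=1$ and $y_1=0$. Conversely, $(0,1/4,1)$ is a solution, and all $\sigma_i$ are locally constant there.

Lemma~\ref{lem:real} gives a unique, strictly stable equilibrium with $(\chi_1,\chi_2,\chi_3)=(-48,5/4,0)$, against $(2,1,-1)$ in $x^e$. The share of $w$ is the same increasing function of $\chi_j$ in every sector. So the largest share of $w$ is strictly smaller in $x^*$ than in $x^e$. Splitting and merging cannot raise the largest share, so $x^*\succeq x^e$ fails. This proves (3). \qed

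\subsection{Proof of proposition~\ref{prop:two}}

\begin{fact}\label{fact:rank}
A rank preserving equilibrium is amplified.
\end{fact}

\begin{proof}
Fix $c$, and let $C=\{j:x^e_{jw}>e^cx^e_{jm}\}$. This is an initial segment of the common ranking. In equilibrium, $v_{jw}\ge v_{kw}$ and $v_{jm}\le v_{km}$ for $j\in C$ and $k\notin C$. So a member of $w$ whose best income is in $C$ chooses in $C$, and a member of $m$ whose best income is outside $C$ chooses outside $C$. Hence $\sum_{j\in C}(x_{jw}-e^cx_{jm})$ is at least as large at $x^*$ as at $x^e$, which gives (\ref{eq:hinge}).
\end{proof}

\subsubsection{Two sectors}

Assume $r^e_w<r^e_m$, and order compositions coordinatewise in $(-r_w,r_m)$. On the region where $r_w<r_m$, no sector is empty, $B$ is monotone, and $B(r)\ge r^e$. The iterates of $r^e$ under $B$ therefore increase to a fixed point $r^*\ge r^e$, which is rank preserving. The map $B$ is $C^1$ near $r^*$, either because the iterates have shares in $I$ or because the $h_t$ are $C^1$ on $[0,1]$.

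In these coordinates, $DB(r^*)$ is a nonnegative $2\times2$ matrix. Its eigenvalues are real, and the largest has an eigenvector $\eta\ge0$. Suppose this eigenvalue exceeds $1$, and let $r'=r^*-\varepsilon\eta$ for small $\varepsilon>0$. Then $B(r')\le r'$. This follows from a first-order expansion in the coordinates where $\eta$ is positive, and from monotonicity in the others. Since $r'_w<r'_m$, we get $r^e\le B(r')\le r'$. All iterates of $r^e$ then lie below $r'$, so $r^*\le r'$, a contradiction. Hence $r^*$ is stable, and fact~\ref{fact:rank} completes the proof of (1).

\subsubsection{Gumbel incomes}

Divide each group's utility by its Gumbel scale. In log ratios, the map $T$ is
\begin{align*}
T_j(z)&=z_j^e+u_w(z_j)+u_m(z_j)-A(z),\\
A(z)&=\log\sum_k\frac{x^e_{kw}}{\mu_w}e^{u_w(z_k)}-\log\sum_k\frac{x^e_{km}}{\mu_m}e^{-u_m(z_k)}.
\end{align*}
Modify each $u_t$ outside $Z$ so that it is $C^1$, nondecreasing and locally constant outside a compact set. Keep its range so close to $u_t(Z)$ that $T$ maps $\mathbb R^J$ into the interior of $Z^J$. Every fixed point is then an equilibrium of the original market. Part~(2) follows from fact~\ref{fact:rank} and the next lemma, applied with $\psi(z)=z-u_w(z)-u_m(z)$ and $a=z^e$.

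\begin{lemma}
Let $\psi:\mathbb R\to\mathbb R$ be $C^1$, with $\psi'=1$ outside a compact set. Let $A:\mathbb R^J\to\mathbb R$ be bounded and $C^1$, with nonnegative partial derivatives. Let $a_1\ge\dots\ge a_J$. Then the system $\psi(z_j)+A(z)=a_j$ has a solution with $z_1\ge\dots\ge z_J$ at which all eigenvalues of its Jacobian are real and nonnegative.
\end{lemma}

\begin{proof}
Put $\psi_j'=\psi'(z_j)$ and $\kappa_j=\partial_jA(z)$. The Jacobian $\diag(\psi_j')+\mathbf 1\kappa^\top$ has the same characteristic polynomial as the symmetric matrix $\diag(\psi_j')+\sqrt\kappa\sqrt\kappa^\top$. Its eigenvalues are thus nonnegative if all $\psi_j'\ge0$. By interlacing, they are also nonnegative if all but one of the $\psi'_j$ are positive and the determinant is nonnegative.

Solutions are bounded, and the conclusion is preserved under limits. We may therefore perturb $\psi$, uniformly together with its derivative, so that it has finitely many critical points and $\psi'$ changes sign at each. We may then perturb $a$ so that $a_1>\dots>a_J$ and no solution has a coordinate at a critical point. The last requirement excludes only the $C^1$ images of finitely many hyperplanes, which form a null set.

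Call $(z,L)$ a \emph{state} if $z_1>\dots>z_J$ and $\psi(z_j)=a_j+L$ for all $j$. It solves the system when $E=L+A(z)$ is zero. Call a state \emph{admissible} if $E<0$ and all $\psi_j'\ge0$. Admissible states exist for very negative $L$.

List the pairs $(j,c)$, where $c$ is a local minimum of $\psi$, in increasing order of their \emph{level} $\psi(c)-a_j$, breaking ties arbitrarily. The \emph{score} of a state is the sequence of indicators $1\{c\le z_j\}$ along this list. Start from an admissible state whose score is lexicographically largest.

\emph{Step 1.} Raise $L$, and let each $z_j$ follow the increasing branch of $\psi$ on which it lies. Coordinates cannot meet, because the $a_j$ are distinct, and the score does not change. If $E$ reaches $0$, we are done. Otherwise, since $A$ is bounded, we reach an admissible state $z^0$ in which some $z^0_k$ is a local maximum of $\psi$.

\emph{Step 2.} Let $c$ be the next local minimum to the right of $z_k^0$. For $\tau\in[z_k^0,c]$, set $z_k(\tau)=\tau$ and $L(\tau)=\psi(\tau)-a_k$, which decreases in $\tau$. For $j\ne k$, set
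\[
z_j(\tau)=\max\{\zeta\le z_j^0:\ \psi(\zeta)\le a_j+L(\tau)\}.
\]
Then $\psi(z_j(\tau))=a_j+L(\tau)$ and
\begin{equation}\label{eq:above}
\psi>a_j+L(\tau)\quad\text{on }(z_j(\tau),z_j^0].
\end{equation}
In particular, $\psi'(z_j(\tau))\ge0$. Each such $z_j$ is nonincreasing and left continuous in $\tau$. So $E(\tau)$ is left continuous and can only jump down.

The coordinates stay ordered. Let $i<j$. If $i=k$, then $z_i$ rises and $z_j$ falls. If $i\ne k$, then $z_j(\tau)\le z_i^0$. This is clear for $j\ne k$, and for $j=k$ it holds because $\psi(z_i^0)>\psi(z_k^0)$ forces $z_i^0>c$. Since also $\psi(z_j(\tau))<a_i+L(\tau)$, the definition of $z_i(\tau)$ gives $z_j(\tau)<z_i(\tau)$.

\emph{Step 3.} Suppose $E<0$ throughout $[z_k^0,c]$. Then the final state is admissible, and it has gained the pair $(k,c)$, of level $L(c)$. By (\ref{eq:above}), every pair it has lost has a strictly higher level. Its score is therefore larger, a contradiction.

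Let $\tau^*=\inf\{\tau:E(\tau)\ge0\}$. Because $E$ is left continuous and only jumps down, $\tau^*>z_k^0$ and $E(\tau^*)=0$. So $z(\tau^*)$ is a solution. None of its coordinates is critical, so $\psi_j'>0$ for $j\ne k$. By the inverse function theorem, $z_j$ has left derivative $\psi_k'/\psi_j'$ at $\tau^*$. Since $E<0$ before $\tau^*$,
\[
0\le E'(\tau^{*-})=\psi_k'\Big(1+\sum_j\frac{\kappa_j}{\psi_j'}\Big).
\]
The determinant of the Jacobian is this number times $\prod_{j\ne k}\psi_j'$, so it is nonnegative.
\end{proof}

\subsection{Proof of proposition~\ref{prop:threshold}}

\subsubsection{Amplification}

Choose $\alpha_w$ and $\alpha_m$ with sum $1$, each at least as large as the corresponding term of $\alpha$. Raising $z_j$ alone by $\Delta$ within $Z$ multiplies $N_{jw}$ by at most $e^{\alpha_w\Delta}$, and weakly lowers $N_{kw}$ for $k\ne j$.

Let $w_j$, $m_j$ and $z_j\in Z$ be the masses and log ratios in an equilibrium, and let $w_j^e$, $m_j^e$ be the earnings-only masses. For $c\notin Z$, (\ref{eq:hinge}) holds with equality. Fix $c\in Z$, and define
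\[
\nu_j=w_je^{-\alpha_w(z_j-c)}=e^cm_je^{\alpha_m(z_j-c)}.
\]
This number lies between $w_j$ and $e^cm_j$. Let $w^+$ be the response of group $w$ to the log ratios $\max\{z_j,c\}$. Its response to the constant vector $c$ is $w^e$.

If $z_j\le c$, then $w_j^+\le\nu_j$ and $w_j^+\le w_j^e$. If $z_j>c$, then $w_j^+\le w_j$ and $w_j^e\ge w_j^+e^{-\alpha_w(z_j-c)}$, which together give $w_j^+-w_j^e\le w_j-\nu_j$. In both cases,
\[
\max\{w_j^e,\nu_j\}\le\max\{w_j,\nu_j\}+w_j^e-w_j^+.
\]
Since $w^e$ and $w^+$ have the same total, summing gives
\[
\sum_j(w_j^e-\nu_j)_+\le\sum_j(w_j-\nu_j)_+.
\]
Exchanging the groups gives the same inequality with $e^cm^e$ and $e^cm$ in place of $w^e$ and $w$. As $m^e$ and $m$ have the same total, it can be written
\[
\sum_j(\nu_j-e^cm_j^e)_+\le\sum_j(\nu_j-e^cm_j)_+.
\]
Add the last two displays. The left side is at least $\sum_j(w_j^e-e^cm_j^e)_+$. The right side equals $\sum_j(w_j-e^cm_j)_+$, because $\nu_j$ lies between $w_j$ and $e^cm_j$. This is (\ref{eq:hinge}).

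\subsubsection{Uniqueness}

The function $P_{jt}$ is nonincreasing in $v_k$ for $k\ne j$, and is unchanged when a constant is added to $v$. Hence $\sum_{k\ne j}|\partial_kP_{jt}|=\partial_jP_{jt}$, and $\sum_k|\partial T_j/\partial z_k|\le2\alpha$. If $\alpha<1/2$, then $T$ is a contraction of $Z^J$ in the supremum norm, and $DT$ has spectral radius less than $1$.

\subsubsection{Sharpness}

Start from two identical sectors, and shift a mass $\delta g/2$ of group $w$ from sector~2 to sector~1 to obtain $x^e$. Make everyone captive except for one pool of group $w$. Choose its income differences so that its net flow into sector~1 is $\delta y$, with $y=[\alpha_0\xi]_{-1}^1$ and the corners rounded without increasing the slope. Here $\xi$ is the utility gap, scaled as in lemma~\ref{lem:real} so that $\xi=g+2y$ in the limit $\delta\to0$. Taking $I$ of length $O(\delta)$ gives $\alpha\to\alpha_0$.

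If $\alpha_0>1/2$ and $g=0$, the limit equation has the three solutions $y=0,\pm1$. If $\alpha_0>1$ and $g\ne0$ is small, it has a solution with $g+2y=g/(1-2\alpha_0)$. This imbalance is smaller than $g$ in absolute value, so the corresponding equilibrium is attenuated. All these solutions are nondegenerate, so they persist for small $\delta$. \qed

\end{document}
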